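\documentclass{article}

\usepackage[cm]{fullpage}
\usepackage{amsmath, amssymb, amsthm, booktabs, enumitem, mathrsfs}
\usepackage[colorlinks, linktoc=all]{hyperref}
\hypersetup{linkcolor=blue, urlcolor=blue, citecolor=red}

\newcommand{\T}{\mathcal{T}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\set}[2]{\{#1:#2\}}
\newcommand{\floor}[1]{\lfloor#1\rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title{The largest transformation semigroups with restricted subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We determine how large a semigroup of transformations of $n$ points can be
  when its subgroups are restricted. More precisely, we prove that the largest
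  such semigroup that does not induce the symmetric group on any $r$ points has
  order $n!\,e^{\Theta(\sqrt{rn})}$, uniformly for $2\leq r\leq n$.

  It follows that the largest aperiodic transformation semigroup of degree $n$
  has order $n!\,e^{\Theta(\sqrt{n})}$. This is also the syntactic complexity
  of star-free languages, for which the known upper and lower bounds differed
  by a factor of $e^{(1-o(1))n}$. The same estimate holds when the subgroups
  are required to be abelian, or soluble, or to lie in any proper pseudovariety
  of groups. The proof is elementary, and treats all of these cases together.
\end{abstract}

{\hypersetup{hidelinks}\tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction, definitions, and summary of results}

A finite semigroup is \emph{aperiodic} if it has no subgroups other than trivial
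ones. More generally, one may require the subgroups to be abelian, or soluble,
or not to involve some given finite group. This paper is about the effect of
such a requirement on the order of a subsemigroup of the full transformation
monoid $\T_n$.

For permutation groups, results of this kind are classical. Dixon~\cite{Dixon}
showed that a soluble permutation group of degree $n$ has order at most
$24^{(n-1)/3}$. A permutation group with no large alternating composition factor
likewise has order at most exponential in its degree; see~\cite{BCP, Maroti}.
Thus a large permutation group must involve a large alternating group.

For semigroups the picture is less complete. East, Kumar, Mitchell, and
Wilson~\cite{EKMW}, building on work of Graham, Graham, and Rhodes~\cite{GGR},
described the maximal subsemigroups of $\T_n$ and of many related monoids. The
maximal subsemigroups of $\T_n$ have order $(1-o(1))n^n$, and they contain
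symmetric groups of degree $n-2$. At the other extreme, the monoids of monotone
and orientation-preserving maps treated in~\cite{EKMW} have only cyclic and
dihedral subgroups, and their orders are exponential in $n$. Between these
extremes lies the aperiodic monoid of all maps $\alpha$ satisfying
$x\alpha\leq x$ for every $x$, whose order is $n!$. It is natural to ask at what
order large subgroups become unavoidable.

The largest subsemigroups of $\T_n$ are known within several classes whose
structure is tightly controlled. These include semilattices~\cite{AK}, nilpotent
semigroups~\cite{BRR}, null semigroups~\cite{CEFMPQ}, completely simple
semigroups~\cite{GM}, and $\mathscr{R}$-trivial semigroups~\cite{BL}. The
aperiodic case has received particular attention, since by a theorem of
Sch\"utzenberger~\cite{Sch} it amounts to finding the largest syntactic
semigroup of a star-free language whose minimal automaton has $n$ states. This
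problem was studied by Brzozowski, Li, and Liu~\cite{BLL}, and by Brzozowski and
Szyku{\l}a~\cite{BS}, who constructed aperiodic subsemigroups of order greater
than $n!$. To our knowledge, the best previous upper bound is
$(n+1)^{n-1}=n!\,e^{(1-o(1))n}$, the number of transformations with no
non-trivial cycle; see~\cite{BLL}. In particular, the exponential growth rate
was not known. We find this rate, and also the order of the next term, both for
aperiodic semigroups and for every restriction on subgroups that excludes some
finite group as a section.

The upper bound has two ingredients. The first is a counting argument of the
kind known as the container method~\cite{KW, BMS, ST}. The idea of measuring
progress by the probability that a random subset contains nothing forbidden is
taken from Campos and Samotij~\cite{CS}. The device of passing to a subfamily
that optimises a ratio is familiar from~\cite{Petridis, KZ}. The second
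ingredient is a construction of permutations, by moving several points
simultaneously through a digraph. Both are proved here in full. The lower bound
uses a simplified form of the block constructions in~\cite{BS}, adapted to allow
larger subgroups.

The paper is organised as follows. Sections~\ref{sec-background}
and~\ref{sec-definitions} contain the definitions, and the results are stated in
Section~\ref{sec-summary}. In Section~\ref{sec-stable}, we show that an
arbitrary family of partial transformations can be replaced, at small cost, by
one whose values depend only weakly on each other. In
Section~\ref{sec-digraphs}, we give a criterion for a transformation semigroup
to induce a symmetric group. In Section~\ref{sec-orders}, we combine these tools
to prove the main results.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Background and preliminaries}\label{sec-background}

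All semigroups are finite and non-empty. A \emph{subgroup} of a semigroup is a
subsemigroup that is a group. If $S$ is a finite semigroup, then its minimal
ideal contains an idempotent $\varepsilon$, and $\varepsilon S\varepsilon$ is a
subgroup of $S$; see~\cite[Appendix~A]{RS}.

A \emph{digraph} $\Gamma$ consists of a finite non-empty set $V$ of
\emph{vertices} and a set of \emph{arcs} $(x,y)\in V\times V$; loops are
allowed. The arc $(x,y)$ \emph{leaves} $x$, and the \emph{out-degree} of $x$ is
the number of arcs that leave it. A \emph{walk} of \emph{length} $\ell\geq0$ is
a sequence of vertices $v_0,\ldots,v_\ell$ such that $(v_t,v_{t+1})$ is an arc
for $0\leq t<\ell$. We call $(v_t,v_{t+1})$ the arc of the walk \emph{at time
$t$}. A digraph is \emph{strongly connected} if there is a walk from every
vertex to every other.

\begin{lem}[{\cite[Section~3.4]{BR}}]\label{lem-cyclic}
  Let $\Gamma$ be a strongly connected digraph with at least one arc. Then the
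  vertices of $\Gamma$ can be partitioned into \emph{cyclic classes}
  $V_0,\ldots,V_{p-1}$ such that every arc leaving a vertex of $V_i$ ends in
  $V_{i+1}$ (indices modulo $p$), and such that, whenever $u$ and $v$ lie in the
  same class, there is a walk of length $kp$ from $u$ to $v$ for all
  sufficiently large $k$.
\end{lem}

Logarithms are natural. We use three standard properties of Shannon entropy: the
chain rule; the fact that conditioning does not increase entropy; and the fact
that a random variable with $k$ possible values has entropy at most $\log k$,
with equality when it is uniform.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Transformation semigroups --- definitions}\label{sec-definitions}

Let $[n]=\{1,\ldots,n\}$. We write $\PT_n$, $\T_n$, and $\Sym_n$ for the monoids
of all partial transformations, all transformations, and all permutations of
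$[n]$, respectively. Maps are written on the right. If $S$ is a subsemigroup of
$\T_n$, then $S^1$ denotes $S$ together with the identity map. We say that $S$
\emph{induces the symmetric group} on a set $Y\subseteq[n]$ if every permutation
of $Y$ is the restriction of an element of $S$.

\begin{lem}\label{lem-subgroup}
  If a subsemigroup $S$ of $\T_n$ induces the symmetric group on a set of $r$
  points, then $\Sym_r$ is a homomorphic image of a subgroup of $S$.
\end{lem}

\begin{proof}
  Let $Y$ be such a set, and let $T=\set{\alpha\in S}{Y\alpha=Y}$. Restriction
  is a homomorphism from $T$ onto the symmetric group on $Y$. An idempotent
  $\varepsilon$ in the minimal ideal of $T$ restricts to the identity, and so
  the subgroup $\varepsilon T\varepsilon$ has the same image as $T$.
\end{proof}

We identify a partial transformation $\alpha$ with the set of arcs
$\set{(x,x\alpha)}{x\in\dom(\alpha)}$. A \emph{family} is a non-empty set $\F$
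of partial transformations of $[n]$ that all have the same domain, denoted by
$\dom(\F)$; this domain may be empty. We require the following notions.
\begin{itemize}
  \item
    For $x\in\dom(\F)$, we write $d_x(\F)=|\set{x\alpha}{\alpha\in\F}|$.
  \item
    A set $L$ of arcs is \emph{admissible} for $\F$ if $L\subseteq\alpha$ for
    some $\alpha\in\F$. In this case $L$ is itself a partial transformation, and
    $$\F_L=\set{\alpha\setminus L}{\alpha\in\F,\ L\subseteq\alpha}$$
    is a family with domain $\dom(\F)\setminus\dom(L)$. An arc $f$ is admissible
    if $\{f\}$ is.
  \item
    The family $\F$ is \emph{supported} by a subsemigroup $S$ of $\T_n$ if each
    member of $\F$ is a restriction of an element of $S$.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Summary of results}\label{sec-summary}

For $2\leq r\leq n$, let $M(n,r)$ be the largest order of a subsemigroup of
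$\T_n$ that does not induce the symmetric group on any set of $r$ points. The
main result of the paper is the following theorem.

\begin{thm}\label{thm-main}
  Let $n\geq80$ and $2\leq r\leq n$. Then
  $$n!\,\exp\big(\sqrt{rn}/1100\big)\ \leq\ M(n,r)\ \leq\
    n!\,\exp\big(3300\sqrt{rn}\big).$$
\end{thm}

For example, for each fixed $\epsilon>0$ and all large $n$, a subsemigroup of
$\T_n$ of order at least $(1+\epsilon)^n\,n!$ has a subgroup that maps onto a
symmetric group of degree linear in $n$. For a fixed restriction on the
subgroups, we obtain the following.

\begin{thm}\label{thm-classes}
  Let $\mathbf{H}$ be a non-empty class of finite groups that is closed under
  taking subgroups and homomorphic images, and that does not contain every
  finite group. Then the largest order of a subsemigroup of $\T_n$ whose
  subgroups all belong to $\mathbf{H}$ is $n!\,e^{\Theta(\sqrt n)}$, where the
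  implied constants depend only on $\mathbf{H}$. The same is true with $\PT_n$
  in place of $\T_n$.
\end{thm}

\begin{cor}\label{cor-star-free}
  The largest order of an aperiodic subsemigroup of $\T_n$ is
  $n!\,e^{\Theta(\sqrt n)}$. So too is the largest order of the syntactic
  semigroup of a star-free language whose minimal automaton has $n$ states.
\end{cor}

These results are compared with earlier ones in Table~\ref{tab-summary}. We have
not tried to optimise the constants. The exact maximum in
Corollary~\ref{cor-star-free}, and the best constant in its exponent, are not
determined here.

\begin{table}[ht]
  \begin{center}
    \begin{tabular}{lll}
      \toprule
      Subsemigroups of $\T_n$ & Largest order & Result\\
      \midrule
      Semilattices & $2^{n-1}$ & \cite{AK}\\
      Nilpotent semigroups & $(n-1)!$ & \cite{BRR}\\
      $\mathscr{R}$-trivial semigroups & $n!$ & \cite{BL}\\
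      \midrule
      Aperiodic semigroups & $n!\,e^{\Theta(\sqrt n)}$
        & Corollary~\ref{cor-star-free}; cf.~\cite{BLL, BS}\\
      All subgroups abelian & $n!\,e^{\Theta(\sqrt n)}$
        & Theorem~\ref{thm-classes}\\
      All subgroups soluble & $n!\,e^{\Theta(\sqrt n)}$
        & Theorem~\ref{thm-classes}\\
      No symmetric group induced on $r$ points & $n!\,e^{\Theta(\sqrt{rn})}$
        & Theorem~\ref{thm-main}\\
      \bottomrule
    \end{tabular}
    \caption{Orders of the largest subsemigroups of $\T_n$ in various classes.
    In the last row, the implied constants do not depend on
    $r$.}\label{tab-summary}
  \end{center}
\end{table}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stable subfamilies of an arbitrary family}\label{sec-stable}

In this section, we consider arbitrary families; no closure under composition is
assumed. Let $\kappa>0$. We call a family $\G$ \emph{$\kappa$-stable} if
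$$\sum_{x\in\dom(\G_L)}\log\frac{d_x(\G)}{d_x(\G_L)}\leq\kappa|L|$$
for every set $L$ that is admissible for $\G$. Informally, prescribing the
images of a few points removes few of the possible images of the other points.

Throughout the section, we fix a real number $\kappa\geq256$ and a family $\F$.
For $x\in\dom(\F)$, we write $W_x=\set{x\alpha}{\alpha\in\F}$ and $D_x=|W_x|$.
If $\G$ is a family whose members are restrictions of members of $\F$, then we
define
$$\Delta(\G)=\sum_{x\in\dom(\G)}\log D_x-\log|\G|.$$
Thus $e^{-\Delta(\G)}$ is the density of $\G$ in the product of the sets $W_x$
with $x\in\dom(\G)$. The main result of this section is the following
proposition.

\begin{prop}\label{prop-stable}
  There exist a set $K$ that is admissible for $\F$, and a $\kappa$-stable
  family $\G\subseteq\F_K$, such that
  $$\Delta(\G)+3|K|\log\kappa\leq
    \Big(1+\frac{14\log\kappa}{\kappa}\Big)\Delta(\F).$$
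\end{prop}

The proof uses two further quantities attached to a family $\G$ as above. The
first is
$$\Lambda(\G)=\sum_{x\in\dom(\G)}\log\frac{D_x}{d_x(\G)}.$$
To define the second, choose a random partial transformation $\gamma$ as
follows. Independently for each $x\in\dom(\G)$, put $x$ in $\dom(\gamma)$ with
probability $1/\kappa$, and in that case choose $x\gamma$ uniformly from $W_x$.
Let $Q(\G)$ be the probability that $\gamma$ is admissible for $\G$. The lower
bound for $Q(\G)$ in the next lemma is a form of Shearer's
inequality~\cite{CGFS}.

\begin{lem}\label{lem-shearer}
  We have $0\leq\Lambda(\G)\leq\Delta(\G)$ and
  $-\Delta(\G)/\kappa\leq\log Q(\G)\leq0$.
\end{lem}

\begin{proof}
  The first assertion holds because $d_x(\G)\leq D_x$ and
  $|\G|\leq\prod_x d_x(\G)$. For the second, let $\alpha$ be uniformly
  distributed on $\G$, and let $h_x$ be the entropy of $x\alpha$ conditional on
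  the values $y\alpha$ with $y\in\dom(\G)$ and $y<x$. Then
  $\sum_x h_x=\log|\G|$. For $R\subseteq\dom(\G)$, let $N_R$ be the number of
  distinct restrictions to $R$ of members of $\G$. The entropy of $\alpha|_R$ is
  at most $\log N_R$, and at least $\sum_{x\in R}h_x$. Taking $R=\dom(\gamma)$
  and applying Jensen's inequality, we obtain
  \begin{equation*}
    \log Q(\G)=\log\mathbb{E}\Big[N_R\prod_{x\in R}D_x^{-1}\Big]
    \geq\mathbb{E}\Big[\sum_{x\in R}(h_x-\log D_x)\Big]
    =-\frac{\Delta(\G)}{\kappa}.\qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-stable}]
  Let $\zeta=6(\log\kappa)/\kappa$, and note that $\zeta\leq1/4$. Among all
  pairs $(K,\G)$, where $K$ is admissible for $\F$ and $\G$ is a non-empty
  subset of $\F_K$, choose one that minimises
  $$\Psi(K,\G)=\Delta(\G)+\log Q(\G)-\zeta\Lambda(\G)+3|K|\log\kappa.$$
  By Lemma~\ref{lem-shearer},
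  $$\Big(1-\frac1\kappa-\zeta\Big)\big(\Delta(\G)+3|K|\log\kappa\big)
    \leq\Psi(K,\G)\leq\Psi(\varnothing,\F)\leq\Delta(\F).$$
  Since $1/\kappa+\zeta\leq7(\log\kappa)/\kappa\leq1/2$, the inequality in the
  proposition follows. It remains to show that $\G$ is $\kappa$-stable. We do
  this by comparing $(K,\G)$ with three other pairs.

  First, let $x\in\dom(\G)$, and write $\lambda_x=\log(D_x/d_x(\G))$. Choose an
  admissible arc $f$ leaving $x$ such that $\G'=\G_{\{f\}}$ has at least
  $|\G|/d_x(\G)$ members. Then $\Delta(\G')\leq\Delta(\G)-\lambda_x$ and
  $\Lambda(\G')\geq\Lambda(\G)-\lambda_x$. By considering the event that
  $x\notin\dom(\gamma)$, we also see that $Q(\G)\geq(1-1/\kappa)Q(\G')$. Hence
  $$0\leq\Psi(K\cup\{f\},\G')-\Psi(K,\G)\leq-(1-\zeta)\lambda_x+4\log\kappa,$$
  and so
  \begin{equation}\label{eq-lambda}
    \lambda_x\leq6\log\kappa\qquad\text{for all }x\in\dom(\G).
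  \end{equation}

  Next, let $L$ be admissible for $\G$. Conditional on $\gamma$ being admissible
  for $\G$, the probability that $L\subseteq\gamma$ is
  $$\theta=\frac{Q(\G_L)}{Q(\G)}\prod_{x\in\dom(L)}\frac{1}{\kappa D_x}.$$
  We claim that $|\G_L|\geq\theta|\G|$. This is clear if every member of $\G$
  contains $L$. Otherwise, let $\G''$ consist of the members of $\G$ that do not
  contain $L$. A set that is admissible for $\G''$ is admissible for $\G$ and
  does not contain $L$, and so $Q(\G'')\leq(1-\theta)Q(\G)$. Moreover,
  $\Lambda(\G'')\geq\Lambda(\G)$. The inequality $\Psi(K,\G'')\geq\Psi(K,\G)$
  therefore gives $|\G''|\leq(1-\theta)|\G|$, which proves the claim. Taking
  logarithms, the claim becomes
  \begin{equation}\label{eq-link}
    \Delta(\G_L)+\log Q(\G_L)\leq\Delta(\G)+\log Q(\G)+|L|\log\kappa.
  \end{equation}

  Finally, let $E=\sum_{x\in\dom(\G_L)}\log(d_x(\G)/d_x(\G_L))$, so that
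  $$\Lambda(\G_L)=\Lambda(\G)+E-\sum_{x\in\dom(L)}\lambda_x.$$
  By~\eqref{eq-lambda} and~\eqref{eq-link},
  $$0\leq\Psi(K\cup L,\G_L)-\Psi(K,\G)\leq(4+6\zeta)|L|\log\kappa-\zeta E.$$
  Thus $\zeta E\leq6|L|\log\kappa$; that is, $E\leq\kappa|L|$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Symmetric groups arising from a digraph}\label{sec-digraphs}

In this section, we show how to obtain a symmetric group from a digraph in which
any few arcs are compatible with almost all of the others.

Let $S$ be a subsemigroup of $\T_n$, let $\G$ be a family supported by $S$, and
let $\Gamma$ be a digraph, with vertices in $[n]$, whose arcs are all admissible
for $\G$ and whose out-degrees are all positive. In this section, \emph{arc}
means arc of $\Gamma$, and \emph{admissible} means admissible for $\G$. For a
set $B$ of arcs and a vertex $v$, let $B(v)$ be the proportion of the arcs
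leaving $v$ that belong to $B$. The \emph{weight} of $B$ is $w(B)=\sum_vB(v)$.
For an admissible set $L$, we define
$$B^L=\set{f}{f\text{ is an arc and }L\cup\{f\}\text{ is not admissible}}.$$
Note that $B^\varnothing=\varnothing$, and that $B^{L'}\subseteq B^L$ whenever
$L'\subseteq L$.

The main result of this section is the following proposition.

\begin{prop}\label{prop-digraph}
  Let $r\geq2$ and $\beta\geq1$. Suppose that every vertex of $\Gamma$ has
  out-degree at least $256\beta$, and that $w(B^L)\leq\beta$ for every
  admissible set $L$ of at most $r$ arcs. Then $S$ induces the symmetric group
  on some set of $r$ points.
\end{prop}

We assume these hypotheses for the rest of the section. They remain true if
$\Gamma$ is replaced by a strongly connected component that no arc leaves, and
so we also assume that $\Gamma$ is strongly connected.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
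\subsection{Walks that avoid prescribed arcs}

The following two lemmas allow us to extend one walk while taking account of
several others.

\begin{lem}\label{lem-walk}
  Let $p<q$ be integers, let $B_p,\ldots,B_q$ be sets of arcs, each of weight at
  most $16\beta$, and let $v_p$ be a vertex with $B_p(v_p)\leq1/2$. Then there
  is a walk $v_p,\ldots,v_q$ such that $(v_t,v_{t+1})\notin B_t$ for
  $p\leq t<q$, and $B_q(v_q)\leq1/8$.
\end{lem}

\begin{proof}
  Suppose that $v_t$ has been chosen, with $B_t(v_t)\leq1/2$. There are at least
  $128\beta$ vertices $v$ such that $(v_t,v)$ is an arc outside $B_t$, and fewer
  than $128\beta$ vertices $v$ satisfy $B_{t+1}(v)>1/8$. Hence we can choose
  $v_{t+1}$ with $(v_t,v_{t+1})\notin B_t$ and $B_{t+1}(v_{t+1})\leq1/8$.
\end{proof}

\begin{lem}\label{lem-pass}
  Let $L$ be an admissible set of at most $r-1$ arcs, and let $u$ be a vertex
  with $B^L(u)\leq1/2$. Then there is a set $B^{L,u}$ of arcs, of weight at most
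  $16\beta$, such that for every arc $g\notin B^{L,u}$ the set $L\cup\{g\}$ is
  admissible and
  $$B^{L\cup\{g\}}(u)\leq B^L(u)+1/16.$$
\end{lem}

\begin{proof}
  Let $k$ be the out-degree of $u$, and let $F$ be the set of arcs leaving $u$
  that are not in $B^L$, so that $k/2\leq|F|\leq k$. Define $B^{L,u}$ to be the
  set of arcs that lie in $B^{L\cup\{f\}}$ for more than $k/16$ of the arcs
  $f\in F$. Then
  $$w(B^{L,u})\leq\frac{16}{k}\sum_{f\in F}w\big(B^{L\cup\{f\}}\big)
    \leq16\beta.$$
  If $g\notin B^{L,u}$, then $L\cup\{f,g\}$ is admissible for all but at most
  $k/16$ of the arcs $f\in F$, and in particular for at least one of them. Both
  conclusions follow.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Plans}

Suppose that $P_1,\ldots,P_{r+1}$ are walks in $\Gamma$. For $t\geq0$, we write
$L_t$ for the set of their arcs at time $t$; a walk of length at most $t$
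contributes nothing to $L_t$. If $P_j$ has length $\ell$ and ends at $u$, and
$L_\ell$ is admissible, then the \emph{load} of $P_j$ is $B^{L_\ell}(u)$. We
call $(P_1,\ldots,P_{r+1})$ a \emph{plan} if:
\begin{enumerate}[label=(P\arabic*), ref=(P\arabic*)]
  \item\label{P1}
    the walks have distinct lengths, and they start in the same cyclic class of
    $\Gamma$;
  \item\label{P2}
    $L_t$ is admissible for every $t$; and
  \item\label{P3}
    each walk has load at most $1/8$.
\end{enumerate}
The \emph{source} of the plan is the tuple of the initial vertices of its walks.
If every walk in a plan has length at least $t$, then deleting the first $t$
arcs of each walk gives another plan.

\begin{lem}\label{lem-plans}
  Plans exist, and the entries of the source of any plan are distinct.
\end{lem}

\begin{proof}
  Fix a cyclic class. It has at least $256\beta$ vertices, since it contains the
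  end of every arc leaving the preceding class. We choose walks of lengths
  $r,r-1,\ldots,0$ in turn; at each stage, $L_t$ refers to the walks already
  chosen. Fewer than $8\beta$ vertices $v$ satisfy $B^{L_0}(v)>1/8$, and so we
  may start the next walk at a vertex $v$ of the class with $B^{L_0}(v)\leq1/8$.
  If its length is to be positive, then we continue it by Lemma~\ref{lem-walk},
  with $B_t=B^{L_t}$. This preserves~\ref{P2}. The new walk has load at most
  $1/8$, and it does not alter the loads of the longer walks. The result is a
  plan.

  Suppose that two walks of a plan start at the same vertex, and that the
  shorter has length $\ell$ and ends at $u$. Since each $L_t$ is a partial
  transformation, the shorter walk is an initial segment of the longer. Hence
  $L_\ell$ contains an arc leaving $u$, and all the other arcs leaving $u$
  belong to $B^{L_\ell}$. This contradicts~\ref{P3}.
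\end{proof}

We let $S^1$ act on tuples coordinatewise. Among all the sources of plans,
choose $y=(y_1,\ldots,y_{r+1})$ so that $|yS^1|$ is as small as possible.

\begin{lem}\label{lem-replace}
  Let $a,b\in[r+1]$ be distinct. Then there exists $\varepsilon_{ab}\in S$ such
  that $y_a\varepsilon_{ab}=y_b$, and $y_j\varepsilon_{ab}=y_j$ for all
  $j\notin\{a,b\}$.
\end{lem}

\begin{proof}
  Let $(P_1,\ldots,P_{r+1})$ be a plan with source $y$, and let $s$ be greater
  than the length of each of its walks. We extend the walks in four steps.
  Throughout, the sets $L_t$ and the loads refer to the walks as they currently
  stand.

  \emph{Step 1.} We extend $P_a$ to length $s$ using Lemma~\ref{lem-walk}, with
  the following sets $B_t$. If some other walk has length $t$ and ends at $u$,
  then $B_t=B^{L_t,u}$; otherwise $B_t=B^{L_t}$. In the former case neither this
  walk nor $P_a$ contributes to $L_t$, so that $|L_t|\leq r-1$ and
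  Lemma~\ref{lem-pass} applies. Since the lengths are distinct, the latter case
  holds when $t$ is the length of $P_a$. Thus the hypothesis of
  Lemma~\ref{lem-walk} on the first vertex follows from~\ref{P3}. After the
  extension,~\ref{P1} and~\ref{P2} still hold, and every load is at most $3/16$.

  \emph{Step 2.} We extend $P_b$ to length $s+1$ in the same way.
  Again~\ref{P1} and~\ref{P2} are preserved, and every load is now at most
  $1/4$.

  \emph{Step 3.} Let $P^*$ be an additional walk, obtained from a copy of $P_a$
  by appending any arc. The walks $P^*$ and $P_b$ have length $s+1$ and start in
  the same cyclic class, and so they end in the same cyclic class. By
  Lemma~\ref{lem-cyclic}, they can be extended to walks of a common length $s'$
  that end at the same vertex $z$. We do this, and then append any $r$ further
  arcs to each, so that both have length $s'+r$.

  The walk $P^*$ is not counted in the sets $L_t$. Instead, we define $L_t^*$ to
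  be the set of arcs at time $t$ of $P^*$ and of the walks $P_j$ with
  $j\notin\{a,b\}$. If $t<s$, then $L_t^*\subseteq L_t$. If $t\geq s$, then each
  of $L_t$ and $L_t^*$ has at most one arc. Thus all of these sets are
  admissible.

  \emph{Step 4.} We extend the $r$ walks other than $P_b$ one at a time, in
  decreasing order of their current lengths, to lengths
  $s'+r-1,s'+r-2,\ldots,s'$, respectively. The first of these walks is $P_a$,
  for which we apply Lemma~\ref{lem-walk} with $B_t=B^{L_t}$. For each of the
  others, we apply it with
  $$B_t=B^{L_t}\cup B^{L_t^*},$$
  which has weight at most $2\beta$, and which equals $B^{L_t}$ when $t<s$. When
  the turn of a walk comes, its load is still at most $1/4$, because all the
  arcs added since Step 2 occur at times greater than its length. Hence
  Lemma~\ref{lem-walk} does apply. After its extension, the walk has load at
  most $1/8$. This load does not change subsequently, since the remaining walks
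  are extended to smaller lengths. All of the sets $L_t$ and $L_t^*$ remain
  admissible.

  Since $P_b$ is the longest walk, its load is $0$. We have therefore
  constructed a plan with source $y$, in which every walk has length at least
  $s'$. Deleting the first $s'$ arcs of each walk gives a plan with some source
  $y'$, where $y'_b=z$.

  For $0\leq t<s'$, choose $\alpha_t,\alpha_t^*\in S$ with
  $L_t\subseteq\alpha_t$ and $L_t^*\subseteq\alpha_t^*$. Define
  $\sigma=\alpha_0\cdots\alpha_{s'-1}$ and
  $\sigma^*=\alpha_0^*\cdots\alpha_{s'-1}^*$. Then
  $$y\sigma=y',\qquad y_a\sigma^*=z=y'_b,\qquad\text{and}\qquad
    y_j\sigma^*=y'_j\quad\text{for }j\notin\{a,b\}.$$
  The first equality gives $y'S^1\subseteq yS^1$, and the choice of $y$ implies
  that these sets are equal. Thus $y'\tau=y$ for some $\tau\in S^1$, and we may
  take $\varepsilon_{ab}=\sigma^*\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-digraph}]
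  By Lemma~\ref{lem-plans}, the set $Y=\{y_1,\ldots,y_r\}$ has $r$ elements. Let
  $a,b\in[r]$ be distinct, and write $c=r+1$. By Lemma~\ref{lem-replace}, the
  product $\varepsilon_{ac}\varepsilon_{ba}\varepsilon_{cb}$ acts by
  $$y_a\mapsto y_c\mapsto y_c\mapsto y_b\qquad\text{and}\qquad
    y_b\mapsto y_b\mapsto y_a\mapsto y_a,$$
  and it fixes the other points of $Y$. Hence every transposition of $Y$, and
  therefore every permutation of $Y$, is the restriction of an element of $S$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Transformation semigroups with restricted subgroups}\label{sec-orders}

In this section, we prove the results stated in Section~\ref{sec-summary}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The lower bound}\label{sec-lower}

Let $n\geq80$ and $2\leq r\leq n$. Define $m=\floor{\sqrt{rn/40}}$ and
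$s=\floor{n/(2m)}$, so that $2\leq m\leq n/6$ and $s\geq n/(4m)$. We partition
$[n]$ into intervals, called \emph{blocks}. The first $n-sm$ blocks are
singletons, and the remaining $s$ blocks have size $m$. We define
$$\mathcal{A}_{n,r}=\set{\alpha\in\T_n}{I\alpha\subseteq[\max I]\text{ and }
  |I\alpha\cap I|\leq r-1\text{ for every block }I}.$$

\begin{prop}\label{prop-lower}
  The set $\mathcal{A}_{n,r}$ is a subsemigroup of $\T_n$ that does not induce
  the symmetric group on any set of $r$ points, and
  $|\mathcal{A}_{n,r}|\geq n!\,\exp(\sqrt{rn}/1100)$. Moreover,
  $\mathcal{A}_{n,2}$ is aperiodic.
\end{prop}

\begin{proof}
  Let $\alpha,\alpha'\in\mathcal{A}_{n,r}$, and let $I$ be a block. Neither map
  sends a point to a higher block. Hence $I\alpha\alpha'\subseteq[\max I]$ and
  $I\alpha\alpha'\cap I\subseteq(I\alpha\cap I)\alpha'$, and so
  $\mathcal{A}_{n,r}$ is a subsemigroup. For the same reason, each cycle of
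  $\alpha$ lies in a single block, and therefore has length at most $r-1$. Thus
  no element restricts to an $r$-cycle. If $r=2$, then every element satisfies
  $\alpha^n=\alpha^{n+1}$, and so every subgroup is trivial.

  The restrictions of an element to the various blocks can be chosen
  independently. There are $x$ choices for a singleton block $\{x\}$. Let
  $I=\{k+1,\ldots,k+m\}$ be one of the other blocks, and let $\mu=m^2/(k+m)$.
  Since $k\geq n/2$, we have $m^2/n\leq\mu\leq r/20$. The proportion $\pi$ of
  the maps from $I$ to $[k+m]$ that send at least $r$ points into $I$ satisfies
  $$\pi\leq\binom mr\Big(\frac{m}{k+m}\Big)^r\leq\Big(\frac{e\mu}{r}\Big)^r
    \leq\Big(\frac{e\mu}{r}\Big)^2
    \leq\min\Big\{\frac1{50},\frac{e^2\mu}{40}\Big\}.$$
  Hence $1-\pi\geq e^{-\pi/(1-\pi)}\geq e^{-\mu/5}$. On the other hand,
  $$\frac{(k+m)^m}{(k+1)\cdots(k+m)}
    \geq\exp\Big(\sum_{j=1}^m\frac{m-j}{k+m}\Big)\geq e^{\mu/4}.$$
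  Thus there are at least $e^{\mu/20}(k+1)\cdots(k+m)$ choices for the
  restriction to $I$. Multiplying over the blocks, we obtain
  \begin{equation*}
    \log\frac{|\mathcal{A}_{n,r}|}{n!}\geq\frac{sm^2}{20n}\geq\frac m{80}
    \geq\frac{\sqrt{rn/40}}{160}\geq\frac{\sqrt{rn}}{1100}.\qedhere
  \end{equation*}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The upper bound}\label{sec-upper}

Let $2\leq r\leq n$, and fix a subsemigroup $S$ of $\T_n$ that does not induce
the symmetric group on any set of $r$ points. We first show that a stable family
supported by $S$ has few more choices at each point than a family of
order-decreasing maps.

\begin{lem}\label{lem-order}
  Let $\kappa\geq1$, and let $\G$ be a $\kappa$-stable family supported by $S$,
  with $|\dom(\G)|=n-i$. Then the points of $\dom(\G)$ can be listed as
  $x_{i+1},\ldots,x_n$ so that
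  $$\log\frac{d_{x_j}(\G)}{j}\leq32\sqrt{\frac{\kappa r}{j}}
    \qquad\text{for }i<j\leq n.$$
\end{lem}

\begin{proof}
  Suppose that $x_{i+1},\ldots,x_{j-1}$ have been chosen, and let $V$ consist of
  the remaining points of $\dom(\G)$. Exactly $j-1$ points of $[n]$ lie outside
  $V$. Let $\Gamma$ be the digraph on $V$ whose arcs are all the pairs in
  $V\times V$ that are admissible for $\G$, and let $k_x$ be the out-degree of
  $x$ in $\Gamma$. Then $d_x(\G)\leq j+k_x$ for all $x\in V$. We choose $x_j$ to
  be a vertex of minimum out-degree $\delta$. It suffices to prove that
  $\log(1+\delta/j)\leq32\sqrt{\kappa r/j}$, and so we may assume that
  $\delta>0$.

  Let $L$ be an admissible set of at most $r$ arcs of $\Gamma$. If
  $x\in V\setminus\dom(L)$, then
  $$B^L(x)\leq\frac{d_x(\G)-d_x(\G_L)}{k_x}
    \leq\frac{d_x(\G)}{k_x}\log\frac{d_x(\G)}{d_x(\G_L)}
    \leq\Big(1+\frac j\delta\Big)\log\frac{d_x(\G)}{d_x(\G_L)}.$$
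  The points of $\dom(L)$ contribute at most $r$ to the weight of $B^L$. Since
  $\G$ is $\kappa$-stable, it follows that $w(B^L)\leq\beta$, where
  $\beta=2\kappa r(1+j/\delta)$. By Proposition~\ref{prop-digraph} and the
  assumption on $S$,
  $$\delta<256\beta=512\kappa r(1+j/\delta).$$
  Write $A=1024\kappa r$. If $\delta\geq j$, then $\delta<A$, and if $\delta<j$,
  then $\delta^2<Aj$. Since $\log(1+t)\leq\min\{t,\sqrt t\}$ for all $t\geq0$,
  in both cases $\log(1+\delta/j)\leq\sqrt{A/j}$, as required.
\end{proof}

We will apply Proposition~\ref{prop-stable} and Lemma~\ref{lem-order}
alternately, halving $\kappa$ each time. To compare families with different
domains, we use the following normalisations. If $|\dom(\F)|=n-i$, then we
define
$$\nu(\F)=\log|\F|-\log\frac{n!}{i!}\qquad\text{and}\qquad
  \chi(\F)=\sum_{x\in\dom(\F)}\log d_x(\F)-\log\frac{n!}{i!}.$$
Clearly $\nu(\F)\leq\chi(\F)$. We say that $\F$ is \emph{$\kappa$-reduced} if it
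is supported by $S$, and
$$i\geq\floor{n/\kappa^2}\qquad\text{and}\qquad
  \chi(\F)\leq64\sqrt{\kappa rn}.$$
The condition on $i$ ensures that prescribing the image of one further point
costs $O(\log\kappa)$, rather than $\log n$, in the next lemma.

\begin{lem}\label{lem-step}
  Let $\kappa\geq256$, and let $\F$ be a $2\kappa$-reduced family with
  $\nu(\F)\geq0$. Then there is a $\kappa$-reduced family $\F'$ such that
  $$\nu(\F')\geq\nu(\F)-\frac{1400\log\kappa}{\sqrt\kappa}\sqrt{rn}.$$
\end{lem}

\begin{proof}
  Let $|\dom(\F)|=n-i$. Apply Proposition~\ref{prop-stable} to $\F$, to obtain a
  set $K$ and a $\kappa$-stable family $\G\subseteq\F_K$. The family $\G$ is
  supported by $S$, and its domain has size $n-i'$, where $i'=i+|K|$. In the
  notation of Section~\ref{sec-stable},
  $$\Delta(\F)=\chi(\F)-\nu(\F)\leq64\sqrt{2\kappa rn}\leq91\sqrt{\kappa rn}.$$
  Since $D_x\leq n$ and $n/(i+1)\leq4\kappa^2\leq\kappa^3$, we have
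  \begin{align*}
    \nu(\G)
    &=\nu(\F)+\Delta(\F)-\Delta(\G)+\log\frac{i'!}{i!}
      -\sum_{x\in\dom(K)}\log D_x\\
    &\geq\nu(\F)+\Delta(\F)-\Delta(\G)-3|K|\log\kappa\\
    &\geq\nu(\F)-\frac{14\log\kappa}{\kappa}\Delta(\F)
     \ \geq\ \nu(\F)-\frac{1274\log\kappa}{\sqrt\kappa}\sqrt{rn}.
  \end{align*}

  List $\dom(\G)$ as $x_{i'+1},\ldots,x_n$ according to Lemma~\ref{lem-order},
  and let $J=\max\{i',\floor{n/\kappa^2}\}$. Define $\F'$ to be the set of
  restrictions of the members of $\G$ to $\set{x_j}{j>J}$. Then $\F'$ is
  supported by $S$, and $d_x(\F')=d_x(\G)$ for all $x\in\dom(\F')$. Using the
  inequality $\sum_{1\leq j\leq t}j^{-1/2}\leq2\sqrt t$, we obtain
  $$\chi(\F')=\sum_{J<j\leq n}\log\frac{d_{x_j}(\G)}{j}\leq64\sqrt{\kappa rn},$$
  and so $\F'$ is $\kappa$-reduced. Finally,
  $|\G|\leq|\F'|\prod_{i'<j\leq J}d_{x_j}(\G)$, and every index $j$ in this
  product is at most $n/\kappa^2$. Hence
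  $$\nu(\G)-\nu(\F')\leq\sum_{i'<j\leq J}\log\frac{d_{x_j}(\G)}{j}
    \leq64\sqrt{rn/\kappa}.$$
  The result follows by combining this with the lower bound for $\nu(\G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
  The lower bound is given by Proposition~\ref{prop-lower}. For the upper bound,
  we regard $S$ as a family with domain $[n]$, so that $\nu(S)=\log(|S|/n!)$ and
  $\chi(S)\leq\log(n^n/n!)\leq n$. Choose an integer $u\geq8$ with $2^u\geq n$.
  Then $S$ is $2^u$-reduced. Starting from $S$, apply Lemma~\ref{lem-step} with
  $\kappa=2^{u-1},2^{u-2},\ldots,2^8$ in turn, stopping early if a family with
  negative $\nu$ is reached.

  The last family $\F$ either has $\nu(\F)<0$, or it is $256$-reduced, in which
  case $\nu(\F)\leq\chi(\F)\leq1024\sqrt{rn}$. The sum
  $\sum_{t\geq8}t\,2^{-t/2}\log2$ is less than $1.6$. Therefore
  \begin{equation*}
    \log\frac{|S|}{n!}=\nu(S)\leq(1024+1400\cdot1.6)\sqrt{rn}
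    \leq3300\sqrt{rn}.\qedhere
  \end{equation*}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Classes of groups, and star-free languages}\label{sec-classes}

It remains to deduce the other two results of Section~\ref{sec-summary}.

\begin{proof}[Proof of Theorem~\ref{thm-classes}]
  The class $\mathbf{H}$ contains the trivial group. Since $\mathcal{A}_{n,2}$
  is an aperiodic subsemigroup of both $\T_n$ and $\PT_n$, the lower bounds
  follow from Proposition~\ref{prop-lower}.

  By Cayley's theorem, $\Sym_r\notin\mathbf{H}$ for some $r\geq2$. Let $S$ be a
  subsemigroup of $\T_n$ whose subgroups belong to $\mathbf{H}$. By
  Lemma~\ref{lem-subgroup}, $S$ does not induce the symmetric group on any set
  of $r$ points, and so $|S|\leq n!\,\exp(3300\sqrt{rn})$ for all large $n$. The
  monoid $\PT_n$ embeds in $\T_{n+1}$, by sending $n+1$, and each point at which
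  a partial transformation is undefined, to $n+1$. The corresponding bound for
  $\PT_n$ is therefore $(n+1)!\,\exp(3300\sqrt{r(n+1)})=n!\,e^{O(\sqrt n)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-star-free}]
  The first statement is Theorem~\ref{thm-classes} for the class of trivial
  groups. The syntactic semigroup of a regular language is isomorphic to the
  transition semigroup of its minimal deterministic automaton, and the language
  is star-free if and only if this semigroup is aperiodic~\cite{Sch}. This gives
  the upper bound in the second statement.

  For the lower bound, consider the automaton with states $[n]$, alphabet
  $\mathcal{A}_{n,2}$ acting in the natural way, initial state $n$, and unique
  accepting state $1$. Its transition semigroup is $\mathcal{A}_{n,2}$. Whenever
  $y\leq x$, the map that sends $x$ to $y$, and all other points to $1$, belongs
  to $\mathcal{A}_{n,2}$. Taking $x=n$ shows that every state is reachable.
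  Taking $y=x>1$ shows that $x$ can be distinguished from every other state.
  Hence the automaton is minimal, and the result follows from
  Proposition~\ref{prop-lower}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
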